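# Nonlinear XY model on sparse random graphs: exact lower critical connectivity and first-order mode-locking transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase diagram of the ferromagnetic XY model with four-body interactions is studied rigorously on Erdős–Rényi factor graphs and on their extension to modes carrying frequencies. A transition at positive temperature exists if and only if the mean connectivity $c$ exceeds the 4-XORSAT threshold $c_*\simeq3.907$. This corrects the value 6 obtained from numerical solutions of the cavity equations. The transition is first order for every $c>c_*$. As $c\downarrow c_*$, the critical temperature vanishes with an essential singularity, $\ln(1/T_c)\asymp(c-c_*)^{-1}$, and a $p$-clock approximation needs exponentially many states to follow it. For frequency combs satisfying an explicit condition, we prove that all lines magnetize together at the transition. Their phases are linear in the frequency throughout the ordered phase.

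## I. INTRODUCTION

Planar spins coupled in groups of four describe the phases of the modes of a passively mode-locked laser, with the pumping playing the part of an inverse temperature [1]. Four modes can interact when their frequencies obey the frequency matching condition (FMC)

$$\omega_{i_1}-\omega_{i_2}+\omega_{i_3}-\omega_{i_4}=0. \tag{1}$$

Short pulses appear when the phases arrange themselves along a line,

$$\phi(\omega)=\phi_0+\phi'\omega . \tag{2}$$

For densely interacting modes, pulse formation is a first-order transition that can be solved exactly [2].

Spatially localized modes interact through a sparse network instead. Marruzzo and Leuzzi [3] studied this case with the cavity method, replacing each XY spin by a $p$-state clock. They found a first-order transition, and lower critical connectivities equal to 5 on regular graphs and 6 on Erdős–Rényi (ER) graphs. In particular, their extrapolation in $p$ gave no magnetized phase on ER graphs with $c=5$. They also obtained Eq. (2) on finite trees with suitable boundary conditions.

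Later work added disordered couplings on regular graphs [4] and examined the clock approximation for pair interactions [5]. Monte Carlo simulations of sparse homogeneous networks suggested a different scenario, with a continuous transition and no magnetization [6]. To our knowledge, neither the threshold, nor the order of the transition, nor Eq. (2) has been established rigorously for the sparse model.

Here we prove that the lower critical connectivity of ER graphs is $c_*\simeq3.907$, so that graphs with $c=4$ and $c=5$ do order. Energy and magnetization jump at the transition for every $c>c_*$. Near $c_*$ the critical temperature is exponentially small in $1/(c-c_*)$. With frequencies included, we derive Eq. (2) for the Gibbs measure of the whole graph, without boundary conditions.

The number $c_*$ is the satisfiability threshold of random 4-XORSAT. It is known to mark the zero-temperature transition of diluted multi-spin Ising ferromagnets [7], and to govern the rank of sparse random matrices [8]. Our starting point is that the rank also controls continuous spins at positive temperature.

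Section II defines the model and Sec. III collects the tools. Section IV treats the critical behavior and the clock approximation, and Sec. V treats mode-locking. A counting lemma is proved in the Appendix.

## II. 4-XY MODEL AND MODE-LOCKING GRAPHS

Each of $N$ modes has a phase $\phi_i\in[0,2\pi)$ and a frequency $\omega_i\in\{1,\dots,K\}$. The number $K$ of comb lines is fixed. Line $\ell$ contains $N_\ell$ modes, and $N_\ell/N\to g_\ell>0$, where $g$ is the gain profile.

A *type* is a quadruple of lines $\tau=(\ell_1,\ell_2,\ell_3,\ell_4)$ satisfying Eq. (1). We fix a probability $P(\tau)>0$ on the types, whose four marginals all equal $g$. Such a $P$ exists for every $g$: give the same small weight to all types other than $(\ell,\ell,\ell,\ell)$, and put the remaining mass on the latter.

The factor graph $G$ has $M$ independent function nodes, where $M$ is Poisson with mean $cN/4$. Each node draws a type from $P$ and then, for each slot $s=1,\dots,4$, a uniform mode $i_s$ of line $\ell_s$. We identify the node with the *row*

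$$x=e_{i_1}-e_{i_2}+e_{i_3}-e_{i_4}\in\mathbb Z^N ,$$

and write $A$ for the $M\times N$ matrix with rows $x_a$. Every mode has asymptotically Poisson connectivity with mean $c$. For $K=1$ this is the ER ensemble of Ref. [3].

The expected number of rows with a repeated mode is $O(1)$. Forbidding such rows amounts to conditioning on an event of probability bounded below. This does not affect statements that hold with high probability (w.h.p.), meaning with probability tending to one as $N\to\infty$.

With unit coupling and $\beta=1/T$, the Hamiltonian and partition function are

$$\mathcal H=-\sum_{a=1}^M\cos(x_a\cdot\phi),\qquad Z=\int e^{-\beta\mathcal H}\prod_i\frac{d\phi_i}{2\pi}. \tag{3}$$

Thermal averages are denoted by $\langle\cdot\rangle$ and averages over graphs by $\mathbb E$. The order parameters are

$$m^{(k)}_\ell=\frac1{N_\ell}\sum_{i:\,\omega_i=\ell}e^{\mathrm ik\phi_i},\qquad m_\ell=m_\ell^{(1)} .$$

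## III. DUAL REPRESENTATION ON FACTOR GRAPHS

### A. Integer relations among the rows

Let $r_k=r_{-k}=I_k(\beta)/I_0(\beta)$, where $I_k$ is the modified Bessel function. For $k\ge0$, the ratio $I_{k+1}/I_k$ is smaller than one, decreasing in $k$ and increasing in $\beta$ [9]. Hence, for integers $k\neq0$ and $q\ge2$,

$$r_k\le r_1^{|k|},\qquad r_{qk}\le r_1r_k,\qquad \partial_\beta\ln r_k\ge\partial_\beta\ln r_1>0. \tag{4}$$

Expanding each factor $w(u)=e^{\beta\cos u}/I_0(\beta)=\sum_kr_ke^{\mathrm iku}$ gives

$$L\equiv\frac{Z}{I_0(\beta)^M}=\sum_{n\in\Lambda}\prod_ar_{n_a},\qquad \Lambda=\{n\in\mathbb Z^M:A^{\mathsf T}n=0\}. \tag{5}$$

The term $n=0$ is the paramagnetic solution, so $L\geq1$. The lattice $\Lambda$ has dimension $D=M-\operatorname{rank}A$. We write $Q(n)=L^{-1}\prod_ar_{n_a}$ for the dual probability measure on $\Lambda$. Putting $\sigma=\sqrt{r_1}$, Eq. (4) gives for every $h\ge0$

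$$\sum_{n\in\mathbb Z^M,\ \|n\|_1>h}\ \prod_ar_{n_a}\le\sigma^{h}\Big(\frac{1+\sigma}{1-\sigma}\Big)^M. \tag{6}$$

For $y\in\mathbb Z^N$, let $f(y)=f_G(y)=\langle\cos(y\cdot\phi)\rangle$. The same expansion shows that $f(y)=L^{-1}\sum_{A^{\mathsf T}n=y}\prod_ar_{n_a}\ge0$. Adding a row $x$ multiplies $L$ by

$$\langle w(x\cdot\phi)\rangle=\sum_kr_kf_G(kx)\in[1,e^\beta]. \tag{7}$$

The Poincaré inequality for Poisson processes [10] then gives $\operatorname{Var}\ln L=O(N)$ for bounded $\beta$.

We use two further properties of the Poisson ensemble [10]:

- Increasing functions of $G$ are positively correlated (Harris inequality).
- The expectation of a sum over rows is obtained by adding an independent row to $G$ (Mecke formula).

Also, adding one random row of a prescribed type changes the law of $G$ by $O(N^{-1/2})$ in total variation, since it shifts a Poisson variable of mean proportional to $N$ by one.

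### B. Correlation inequalities

For arbitrary nonnegative couplings $\beta_a$,

$$f(y+y')\,f(y-y')\ge f(y)^2f(y')^2. \tag{8}$$

This is a form of the Dunlop–Newman inequality [11]. We recall a proof by Ginibre's duplication [12], arranged as for lattice Gaussians in Ref. [13].

Write two replicas as $u+v$ and $u-v$, a substitution that preserves the uniform measure on the torus. Then $Z^2f(y)f(y')=\mathcal K(y+y',y-y')$, where

$$\mathcal K(z,z')=\iint e^{\mathrm iz\cdot u+\mathrm iz'\cdot v}\exp\Big[2\sum_a\beta_a\cos(x_a\cdot u)\cos(x_a\cdot v)\Big].$$

Expanding the exponential writes $\mathcal K(z,z')$ as a positive combination of products $h(z)h(z')$, with $h$ real. Moreover $\mathcal K(z,z)=Z^2f(z)$. The Cauchy–Schwarz inequality now gives Eq. (8).

Let $C(y,y')$ be the thermal covariance of $\cos(y\cdot\phi)$ and $\cos(y'\cdot\phi)$. The product formulas for sines and cosines turn Eq. (8) into

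$$C(y,y')\ge0,\qquad \langle\sin(y\cdot\phi)\sin(y'\cdot\phi)\rangle^2\le2C(y,y'). \tag{9}$$

Thus $f$ increases when couplings increase or rows are added [12]. In particular, $f_G(kx)\ge r_k$ for each row $x$ of $G$.

### C. Rank and expansion

For random $0/1$ matrices with four ones per row and Poisson($c$) column sums, Theorem 1.1 of Ref. [8] gives, over the rationals, $D/N\to\delta(c)$ in probability, with

$$\delta(c)=\max_{0\le z\le1}\Big[e^{-cz^3}-1+cz^3-\tfrac34cz^4\Big]. \tag{10}$$

The same limit holds for our matrices, by Lück's approximation argument [14]. Indeed, once frequencies are forgotten, both ensembles converge locally to the same Poisson tree, and signs can be gauged away on a tree. Delete the columns of connectivity larger than $\Delta$, which changes the rank by at most $4M/\Delta$. The spectra of $AA^{\mathsf T}$ are then bounded and have the same limiting moments. The nonzero eigenvalues have an integer product, so at most $O(N/\ln(1/t))$ of them lie in $(0,t)$. Letting $t\to0$ and then $\Delta\to\infty$ shows that the nullities have the same limit.

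The function $\delta$ is continuous and nondecreasing. Let $c_*$ be its largest zero. The nonzero maximizer at $c_*$ satisfies

$$z_*=1-e^{-c_*z_*^3},\qquad c_*z_*^2\big(1-\tfrac34z_*\big)=1,$$

with $c_*\simeq3.907$ and $z_*\simeq0.9725$. The bracket in Eq. (10) is convex in $c$, and each new row raises $D$ by at most one. Therefore

$$\tfrac14z_*^4(c-c_*)\le\delta(c)\le\tfrac14(c-c_*)\qquad(c\ge c_*). \tag{11}$$

We also need a standard expansion property (cf. Ref. [15]). There is $\xi=\xi(c,g)>0$ such that the following event $\mathcal E$ holds w.h.p.:

> $M\le cN$, and every set $B$ of at most $\xi N$ rows contains at least $\frac52|B|$ distinct modes.

To see this, expose the $4b$ modes of $b$ given rows one at a time. Each repeats an earlier mode with probability at most $4b/\min_\ell N_\ell$, and failure requires more than $3b/2$ repeats. The union bound is

$$\sum_{1\le b\le\xi N}\binom Mb2^{4b}\Big(\frac{4b}{\min_\ell N_\ell}\Big)^{3b/2}\le\sum_{1\le b\le\xi N}\big(\text{const}\,\sqrt{b/N}\big)^b,$$

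which is $o(1)$ for small $\xi$. The same $\xi$ works for all smaller connectivities.

On $\mathcal E$, any nonempty set of at most $\xi N$ rows has a mode occurring exactly once. Hence **every nonzero solution of $A^{\mathsf T}n=0$, over the integers or modulo a prime, has more than $\xi N$ nonzero entries.**

## IV. XY AND p-CLOCK MODELS ON ERDŐS–RÉNYI FACTOR GRAPHS

The results of this section hold for ER graphs and for all the combs of Sec. II. We call the system *paramagnetic* if, in probability,

$$\frac{Z}{I_0(\beta)^M}\to1,\qquad\frac{\langle\mathcal H\rangle}N+\frac c4r_1\to0,\qquad\langle|m_\ell^{(k)}|\rangle\to0\quad\text{for all }\ell\text{ and }k\ge1 .$$

**Theorem 1.**

(a) If $c\le c_*$, the system is paramagnetic at every finite $\beta$.

(b) If $c>c_*$, there is a deterministic sequence $\beta_N(c)$, bounded away from $0$ and $\infty$ for large $N$, with the following property for every $\gamma>0$. The system is paramagnetic for $\beta\le\beta_N-\gamma$. For bounded $\beta\ge\beta_N+\gamma$, w.h.p. $\ln L$ is of order $N$ and

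$$\frac{\langle\mathcal H\rangle}N\le-\frac c4r_1-\xi\,\partial_\beta\ln r_1+o(1). \tag{12}$$

(c) There is $b_0>0$ such that, for every $c>c_*$ close enough to $c_*$ and all large $N$,

$$\exp\frac{b_0}{c-c_*}\le\beta_N(c)\le\exp\frac{7}{c-c_*}. \tag{13}$$

The extra term in Eq. (12) does not depend on $\gamma$, so the transition has a latent heat. The jump of the magnetization is proved in Sec. V.

### A. Low-temperature bound

Choose $\operatorname{rank}A$ columns spanning the column space of $A$. The corresponding submatrix and $A$ map their tori onto the same subtorus, and both send the uniform measure to the uniform measure. Thus $Z$ is unchanged if all the other phases are set to zero.

Apply the Gibbs variational principle to the remaining phases, taking them independent with density proportional to $e^{h\cos\phi}$. Each has relative entropy $hr_1(h)-\ln I_0(h)$. A row with distinct modes has mean cosine at least $r_1(h)^4$. Hence w.h.p.

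$$\frac{\ln L}N\ge\frac c4\big[\beta r_1(h)^4-\ln I_0(\beta)\big]-\rho\big[hr_1(h)-\ln I_0(h)\big]-o(1),$$

where $\rho=c/4-\delta\le1$.

Take $h=c\beta$, and use $\ln I_0(h)=h-\frac12\ln(2\pi h)+O(h^{-1})$ and $r_1(h)=1-1/(2h)+O(h^{-2})$. The right side becomes

$$\tfrac12\delta\ln(2\pi\beta)-\tfrac12(\rho\ln c+1-\rho)+O(1/\beta)-o(1).$$

For $c>c_*$ we have $\ln c>1$, and so

$$\frac{\ln L}N\ge\frac{\delta(c)}2\ln(2\pi\beta)-\frac12\ln c-O(1/\beta)-o(1). \tag{14}$$

The paramagnetic free energy therefore fails at a finite $\beta$ whenever $\delta>0$.

For $c=5$ this conclusion needs no rank formula, because $\operatorname{rank}A\le N$ already gives $\delta\ge1/4$. The leading part of Eq. (14) is then at least $\frac18\ln(2\pi\beta/625)$, which is positive for $\beta\geq100$.

### B. Critical behavior

On $\mathcal E$, every nonzero term of Eq. (5) has more than $\xi N$ nontrivial factors. By Eq. (4),

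$$L(\beta')-1\ge\big[L(\beta)-1\big]\Big[\frac{r_1(\beta')}{r_1(\beta)}\Big]^{\xi N}\qquad(\beta'>\beta>0). \tag{15}$$

In particular, if $\ln L=o(N)$ at some $\beta'$, then $L\to1$ at any smaller $\beta$.

Removing $D$ rows leaves $\Lambda=\{0\}$ and $L=1$. Equation (7) therefore gives $\ln L\le\beta D$. For $c\le c_*$ this is $o(N)$ at every $\beta$, and hence $L\to1$ at every $\beta$.

Now let $c>c_*$. If $\Lambda\ne\{0\}$, then $L$ increases continuously from $1$ to $\infty$ with $\beta$. Let $\beta_G$ solve $L=2$, with $\beta_G=\infty$ if $\Lambda=\{0\}$, and define $\beta_N$ as a median of $\beta_G$. Equation (14) bounds $\beta_N$ from above. Equation (6), with $h=\xi N$ and small $\beta$, bounds it away from zero.

With probability at least $1/2$, we have $L(\beta_N)\le2$. Since $\operatorname{Var}\ln L=O(N)$, it follows that $\ln L(\beta_N)\le N^{2/3}$ w.h.p. Equation (15) then gives $L(\beta_N-\gamma)\to1$.

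With probability at least $1/2$, we also have $L(\beta_N)\ge2$. Equation (15) and the variance bound give $\kappa=\kappa(\gamma)>0$ such that

$$\ln L(\beta_N+\gamma)\ge\kappa N\qquad\text{w.h.p.} \tag{16}$$

The energy satisfies $-\langle\mathcal H\rangle=Mr_1+\partial_\beta\ln L$. On $\mathcal E$,

$$\partial_\beta\ln L\ge(1-1/L)\,\xi N\,\partial_\beta\ln r_1,$$

which proves Eq. (12). On the other side of the transition, $\ln Z=M\ln I_0+o(1)$ on an interval extending beyond $\beta$. Convexity of $\ln Z$ then gives the paramagnetic energy.

It remains to check the order parameters. Let $x$ be a random row of type $(\ell,\ell,\ell,\ell)$. The average of $f_G(kx)$ over $x$ is $\langle|m_\ell^{(k)}|^4\rangle$. By Eq. (7),

$$L(G+x)\ge1+2r_kf_G(kx).$$

The laws of $G+x$ and $G$ are asymptotically equal, so $L(G+x)\to1$ whenever $L(G)\to1$. Thus $f_G(kx)\to0$ in probability. By monotonicity, the same holds at all smaller $\beta$. This proves parts (a) and (b).

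### C. Critical temperature near the threshold

Since $4\ln c_*/z_*^4\simeq6.1<7$, Eqs. (11) and (14) give the upper bound in Eq. (13).

For the lower bound we must show that $\Lambda$ has few short vectors. We use the constant $\xi$ belonging to $c=5$. The following is proved in the Appendix.

**Lemma.** Let $c>c_*$ be close enough to $c_*$, and put $R=\exp[\xi^2/(600\,\delta(c))]$. Then w.h.p. $\Lambda$ contains at most $e^{o(N)}$ vectors with $\|n\|_1\le RN$.

Take $\beta=\sqrt R$, which is large. The vectors in the Lemma contribute at most $e^{o(N)}$ to $L$. For the others, use Eq. (6) with $h=\beta^2N$ and $\sigma=1-1/(4\beta)+O(\beta^{-2})$. They contribute at most

$$\exp\{N[-\beta/4+O(\ln\beta)]\}=o(1).$$

Hence $\ln L(\sqrt R)=o(N)$. Comparison with Eq. (16) gives $\beta_N\ge\sqrt R-1$ for large $N$. Together with Eq. (11), this proves part (c).

### D. p-clock convergence to XY

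Restrict the phases to multiples of $2\pi/p$. Let $Z_p$ be the normalized partition function and $I_0^p=p^{-1}\sum_{j=0}^{p-1}e^{\beta\cos(2\pi j/p)}$. The paramagnetic value of $Z_p$ is $(I_0^p)^M$.

The Smith normal form of $A$ shows that there are at least $p^{N-\operatorname{rank}A}$ ground states. Moreover $I_0^p=e^\beta(1+s)/p$, where $s\le2/(e^{8\beta/p^2}-1)$ because $1-\cos u\ge2u^2/\pi^2$ for $|u|\le\pi$. Keeping only the ground states gives

$$Z_p/(I_0^p)^M\ge p^D(1+s)^{-M}.$$

This is exponentially large as soon as

$$\beta>\frac{p^2}8\ln\Big(1+\frac c{2\delta\ln p}\Big). \tag{17}$$

Compare Eq. (17) with Eq. (13). Close to $c_*$, the clock free energy can stay paramagnetic even up to $\beta_N/2$ only if $p\ge\exp[b_0/(3(c-c_*))]$. No fixed $p$ reproduces the XY critical temperature uniformly in the connectivity.

## V. MODE-LOCKING ON RANDOM GRAPHS

Part of a comb, such as its even lines, could in principle order on its own. We exclude this by a condition on $P$.

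Call a set $S$ of lines *closed* if, whenever three entries of a type lie in $S$, so does the fourth. Define

$$\theta=\max_S\,\max_{\ell\in S}\ \frac1{4g_\ell}\sum_{\tau\in S^4}P(\tau)\,\#\{s:\ell_s=\ell\},$$

where $S$ runs over nonempty proper closed sets, and $\theta=0$ for $K=1$. Thus $\theta c$ is the largest mean connectivity inside a proper closed set. The condition is

$$\theta c<c_{\rm core}\equiv\min_{0<z<1}\frac{-\ln(1-z)}{z^3}\simeq3.089. \tag{18}$$

It always holds for ER graphs.

As an example, let $P$ be uniform on the types. The number of types with $\ell$ in a given slot is $K(K+1)/2+(\ell-1)(K-\ell)$, so the gain is parabolic. A proper closed set is a single line or a progression of step at least 2. Applying the same count within such a set gives $\theta\le(K+3)/(4K)$ for $K\ge3$, and $\theta=1/3$ for $K=2$. Hence $\theta\le1/2$, and Eq. (18) holds for every $K$ and every $c\le6$.

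**Theorem 2.** Let $c>c_*$ satisfy Eq. (18). There is $m_0>0$ such that, for every $\gamma>0$ and bounded $\beta\ge\beta_N(c)+\gamma$, w.h.p. over the graph and the Gibbs configuration,

$$|m_\ell|\ge m_0,\qquad m_\ell=|m_\ell|\,e^{\mathrm i(\phi_0+\phi'\ell)}+o(1)\qquad(\ell=1,\dots,K). \tag{19}$$

For $K\ge2$, the pair $(\phi_0,\phi')$ is uniformly distributed on the torus. For the same $\beta$, these conclusions also hold at every connectivity larger than $c$.

Since $m_0$ does not depend on $\gamma$, every line magnetizes discontinuously at $\beta_N$. For $K=1$ the theorem applies to all $c>c_*$. It shows that unmagnetized phase-locked solutions, of the kind found to be metastable on regular graphs in Ref. [3], never dominate the ordered phase of ER graphs.

### A. Magnetization of the comb lines

Choose $0<\beta_-<\beta_+$ such that $\beta_-\le\beta_N\le\beta_+-1$ for large $N$. We claim that there is $\eta>0$ with the following property. For all large $N$, all connectivities $c'\in[c/2,c]$ and all $\beta\in[\beta_-,\beta_+]$,

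$$\Pr(L\ge2)\ge\tfrac12\quad\Longrightarrow\quad\mathbb E\langle|m_\ell|^4\rangle\ge\eta\ \text{ for all }\ell. \tag{20}$$

Suppose not. Take a sequence satisfying the left side, along which $\mathbb E\langle|m_\ell|^4\rangle\to0$ for some $\ell$. Number the modes within each line, and let $F(y)=\mathbb Ef_G(y)$. After passing to a subsequence, $c'$, $\beta$ and $F(y)$ converge for every finitely supported integer vector $y$.

*(i) The ordered harmonics form a group.* Equation (8), Jensen's inequality and the Harris inequality give

$$F(y\pm y')\ge\mathbb E[f(y)^2f(y')^2]\ge F(y)^2F(y')^2 .$$

Hence $\Gamma=\{y:\lim F(y)>0\}$ is a group. It is invariant under permutations of modes within a line. For each line there is therefore an integer $d_\ell\ge0$ such that, for distinct modes $i,j$ in that line,

$$k(e_i-e_j)\in\Gamma\iff k\in d_\ell\mathbb Z .$$

Suppose that $kx\in\Gamma$, where $x$ is a row with distinct modes. Replace one of its modes by a new mode of the same line, and subtract. This shows that $k\in d_\ell\mathbb Z$ for every line $\ell$ of $x$.

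*(ii) Order propagates through the FMC.* Let $k$ belong to $d_\ell\mathbb Z$ for the lines in three slots of a type $\tau$. We show that the same holds for the line in the remaining slot.

Take $i\ne j$ in that line. Let $\nu_i$ and $\nu_j$ count the rows of type $\tau$ having $i$ or $j$, respectively, in that slot. They are independent Poisson variables with a common mean $\mu$, bounded away from $0$ and $\infty$.

If $x,x'$ are such rows, then $x-x'=\pm(e_i-e_j)+y$, where $y$ is a sum of three differences within lines. By assumption, $F(ky)$ is bounded below. Two applications of Eq. (8), together with monotonicity, give

$$f_{G+x+x'}\big(k(e_i-e_j)\big)\ge r_k^8\,f_G(ky)^2 .$$

By the Cauchy–Schwarz inequality and the Mecke formula,

$$(\mu+\mu^2)\,F\big(k(e_i-e_j)\big)^{1/2}\ge\mathbb E\big[\nu_i\nu_jf_G\big(k(e_i-e_j)\big)\big]\ge\mu^2r_k^8\min_yF(ky)^2 .$$

Thus $k(e_i-e_j)\in\Gamma$.

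Now fix a prime $q$ and let $S=\{\ell:q\nmid d_\ell\}$. Taking $k$ to be the product of three of the $d_\ell$ shows that $S$ is closed.

*(iii) The set $S$ is the whole comb.* Draw $n$ from $Q$, and let $B=\{a:q\nmid n_a\}$. On $\mathcal E\cap\{L\ge2\}$ we have $Q(n=0)\le1/2$. Equation (4) also gives $Q(q\Lambda\setminus\{0\})\le r_1^{\xi N}$. For any other $n$, the set $B$ is the support of a nonzero solution modulo $q$, so $|B|>\xi N$. Averaging over $G$ and $n$,

$$\mathbb E|B|\ge\big(\tfrac14-o(1)\big)\xi N. \tag{21}$$

Suppose that $S$ is not the whole comb. Call a row of $B$ *stray* if one of its lines is outside $S$. For an added row $x$, Eqs. (5) and (7) give

$$Q_{G+x}(n_x=k)=r_kf_G(kx)\frac{L(G)}{L(G+x)}\le r_kf_G(kx).$$

If $x$ has distinct modes and a line outside $S$, and $q\nmid k$, then $F(kx)\to0$ by (i). Sum over such $k$, using $r_k\le r_1(\beta_+)^{|k|}$ for dominated convergence. The Mecke formula shows that the expected number of stray rows is $o(N)$.

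Fix a depth $t$. Neighborhood sizes have bounded second moments, so only $o(N)$ rows, on average, have a stray row or a cycle within $t$ generations.

No mode occurs exactly once in $B$. Every other row of $B$ is therefore the root of a tree of $t$ generations of rows with all their lines in $S$, in which each mode before the last generation has a further row. In the local limit, the number of such further rows available at a mode is Poisson with mean at most $\theta c$. The probability of this tree is at most $z_t^4$, where

$$z_0=1,\qquad z_{t+1}=1-e^{-\theta cz_t^3}.$$

Condition (18) implies $z_t\to0$. Hence $\mathbb E|B|=o(N)$, which contradicts Eq. (21).

Thus no prime divides any $d_\ell$, and $d_\ell=1$ for all $\ell$. All rows of type $(\ell,\ell,\ell,\ell)$ then belong to $\Gamma$. So $\lim\mathbb E\langle|m_\ell|^4\rangle>0$ for every $\ell$, and this contradiction proves Eq. (20).

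### B. From averages to typical graphs

Take $\beta=\beta_N+\gamma$ with $\gamma<1$, and fix a line $\ell$. Write $Y(G)=\langle|m_\ell|^4\rangle$.

Construct $G$ by adding independent rows to a graph $G_0$ of connectivity $c-\varepsilon$. For small $\varepsilon$, Eqs. (7) and (16) show that $L(G_0)\ge2$ w.h.p. Thus $\mathbb EY(G_0)\ge\eta$.

W.h.p. the added rows include $J=\lfloor\varepsilon P(\ell,\ell,\ell,\ell)N/8\rfloor$ rows $x_1,\dots,x_J$ of type $(\ell,\ell,\ell,\ell)$. Insert only these into $G_0$, one at a time, with the weaker coupling $b=\min(\eta/2,\beta_-)$. Denote the successive quantities by $Z_t$, $f_t$ and $Y_t$. Jensen's inequality and Hoeffding's lemma give

$$bf_{t-1}(x_t)\le\ln(Z_t/Z_{t-1})\le bf_{t-1}(x_t)+b^2/2 .$$

The conditional mean of $f_{t-1}(x_t)$ is $Y_{t-1}$. By monotonicity, $Y(G_0)\le Y_{t-1}\le Y(G)$.

The left inequality shows that $\ln(Z_J/Z_0)$ has mean at least $Jb\eta$. Its variance is $O(N)$, as in Sec. III A. The right inequality and the martingale law of large numbers then give, w.h.p.,

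$$Jb\eta-o(N)\le\ln(Z_J/Z_0)\le Jb\,[Y(G)+b/2]+o(N).$$

Hence

$$\langle|m_\ell|^4\rangle\ge\eta/2\qquad\text{w.h.p.} \tag{22}$$

By monotonicity, this persists at larger $\beta$ and larger $c$.

### C. Phases and phase-locking

For a type $\tau$, define

$$X_\tau=m_{\ell_1}\overline m_{\ell_2}m_{\ell_3}\overline m_{\ell_4}.$$

This is the average of $e^{\mathrm ix\cdot\phi}$ over rows $x$ of type $\tau$. Its thermal mean $Y_\tau(G)$ therefore lies in $[0,1]$. We bound its fluctuations through the response to a small perturbation, an idea used for Ising ferromagnets in Ref. [16].

Equations (7) and (9) give

$$f_{G+x'}(x)-f_G(x)=\frac{\sum_kr_kC(x,kx')}{\langle w(x'\cdot\phi)\rangle}\ge2r_1e^{-\beta}C(x,x').$$

Average over independent rows $x,x'$ of type $\tau$ and over $G$. The left side becomes $\mathbb E[Y_\tau(G+x')-Y_\tau(G)]$, which is $O(N^{-1/2})$ by the total variation bound of Sec. III A. The average of $C(x,x')$ over $x,x'$ is the thermal variance $V$ of $\operatorname{Re}X_\tau$. Thus $\mathbb EV=O(N^{-1/2})$.

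The second inequality in Eq. (9) gives $\langle(\operatorname{Im}X_\tau)^2\rangle\le\sqrt{2V}$. Consequently,

$$\mathbb E\langle|X_\tau-Y_\tau|^2\rangle=O(N^{-1/4}). \tag{23}$$

For $\tau=(\ell,\ell,\ell,\ell)$, Eqs. (22) and (23) give $|m_\ell|\ge m_0=(\eta/3)^{1/4}$ w.h.p.

For $\tau=(\ell-1,\ell,\ell+1,\ell)$, the number $X_\tau$ then has modulus at least $m_0^4$ and lies within $o(1)$ of the positive real axis. Therefore

$$\arg m_{\ell-1}-2\arg m_\ell+\arg m_{\ell+1}=o(1)\pmod{2\pi}.$$

Defining $\phi_0$ and $\phi'$ from the first two lines gives Eq. (19). The Hamiltonian is invariant under $\phi_i\mapsto\phi_i+u+v\omega_i$, so $(\phi_0,\phi')$ is uniform. This proves Theorem 2.

In the ordered phase, the envelope of the emitted field is therefore

$$\frac1N\sum_ie^{\mathrm i(\omega_it+\phi_i)}=\sum_\ell g_\ell|m_\ell|\,e^{\mathrm i[\phi_0+\ell(t+\phi')]}+o(1).$$

This is a periodic train of unchirped pulses. At $t=-\phi'$, it reaches the largest amplitude that its spectrum allows. In the paramagnetic phase, the same envelope tends to zero.

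## VI. CONCLUSIONS

The paramagnetic phase of the sparse four-body XY model ends at a positive temperature exactly when the rows have extensively many linear dependencies, that is, for $c>c_*$. Each dependency involves a finite fraction of the graph, which forces a latent heat. Near $c_*$, almost all dependencies also have exponentially large integer coefficients, which produces the essential singularity of the critical temperature. Under condition (18), the same transition locks the entire comb.

Some questions remain open. We have not proved that the bounded sequence $\beta_N(c)$ converges, although all our bounds apply to each of its limit points. The two constants in Eq. (13) do not match. We also do not know whether part of a comb can order first when Eq. (18) fails, or what happens when $K$ grows with $N$.

## APPENDIX: SHORT INTEGER RELATIONS

We prove the Lemma of Sec. IV C by a first-moment bound conditioned on the local structure of the graph. Conditioning of this kind is used in Ref. [17]. We combine it with a matching and a Fourier test. Throughout, $\delta=\delta(c)>0$ is small and fixed.

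### 1. A matching determined by local colors

A nonzero minor of $A$ provides a matching of $\operatorname{rank}A$ rows to distinct modes. Call a mode *heavy* if its connectivity exceeds a large constant $\Delta$. Deleting the heavy modes reduces the maximum matching by at most $4M/\Delta$.

We use the following result [18]. Given $\Delta$ and $\varepsilon$, there is a local rule that w.h.p. constructs a matching within $\varepsilon N$ of the maximum, on graphs with $O(N)$ nodes and degrees at most $\Delta$. The rule uses independent node labels from a finite set. It decides the partner of each node from its labeled neighborhood of a fixed radius $t$. (The labels schedule the elimination of short augmenting paths.)

Apply this rule after deleting the heavy modes. Next, color each node by its label and its type or line, and refine the colors $t+2$ times:

- A row records its own color and the colors of the modes in its four slots.
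- A mode records its own color and the multiset of pairs (row color, slot) incident to it.
- Heavy modes keep one special color throughout.

The number of colors is bounded independently of $N$. Rows with the same final color form a *class*.

The final color of a row determines its labeled tree of nonbacktracking walks to depth $t+2$. Append enough independent random digits to the labels that, w.h.p., this tree has distinct labels for all but $\varepsilon N$ rows. For these rows the tree is the actual neighborhood, so the color determines the matched slot. Declare all other rows unmatched.

For large $\Delta$ and small $\varepsilon$, we obtain w.h.p. a matching with two properties. At most $2\delta N$ rows are unmatched. Each class is either entirely unmatched, or entirely matched through the same slot.

### 2. Reshuffling the graph

For each class $C$ and slot $s$, permute the modes occupying slot $s$ among the rows of $C$. Connectivities are unchanged. Induction on the refinement step shows that all colors are unchanged too.

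These operations therefore partition the labeled graphs into orbits. Given $M$, the types and the labels, all graphs are equally likely. Conditional on its orbit, the graph is thus obtained from any fixed representative by independent uniform permutations.

W.h.p. the orbit has a representative that satisfies $\mathcal E$ and has a matching as above. Fix such an orbit and representative. Call each pair $(a,s)$ of the representative a *socket*, and call a socket *free* if it is not in the matching. We regard the sockets as attached to their modes, and the reshuffling as changing the row to which each socket belongs.

For $n$ with $\|n\|_1\le RN$, let $p_C$ be the empirical distribution of its entries in class $C$. Such a vector takes $O(\sqrt N)$ distinct values. There are therefore $e^{o(N)}$ possible profiles $(p_C)$.

First consider vectors with

$$\sum_C|C|\big(1-\max_kp_C(k)\big)<\xi N/2 .$$

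Each of them differs in fewer than $\xi N/2$ entries from a vector that is constant on classes, with entries bounded by $RN$. There are polynomially many such constant vectors. On $\mathcal E$, each is this close to at most one element of $\Lambda$. So these vectors are polynomially many.

It remains to treat profiles with

$$\sum_C|C|\big(1-\max_kp_C(k)\big)\ge\xi N/2. \tag{A1}$$

### 3. First moment

Fix such a profile, and let $\mathcal N_C$ be the number of arrangements of the entries of class $C$. For a given $n$, the sockets of class $C$ and slot $s$ receive a uniform arrangement of these entries, independently for different pairs $(C,s)$.

Call an array of socket values *admissible* if it has the prescribed empirical distributions and its signed sum vanishes at every mode. The expected number of $n\in\Lambda$ with this profile equals the number of admissible arrays times $\prod_C\mathcal N_C^{-3}$.

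Each mode has at most one matched socket, so an admissible array is determined by its free part. Matched classes have three free slots and unmatched classes have four. The expectation therefore equals

$$\pi\prod_{C\ \rm unmatched}\mathcal N_C, \tag{A2}$$

where $\pi$ is the probability that uniform arrangements on the free sockets extend to an admissible array.

The product in Eq. (A2) is at most the number of integer vectors of norm $\|\cdot\|_1\le RN$ in dimension $d=\lceil2\delta N\rceil$. This is at most

$$[2e(1+RN/d)]^{d}=\exp\big\{N\big[2\delta\ln R+O(\delta\ln(1/\delta))+o(1)\big]\big\}. \tag{A3}$$

To bound $\pi$, give the free sockets independent values with laws $p_C$. They have exactly the prescribed empirical distributions with probability $e^{-O(\sqrt N\ln N)}$, and on that event the arrangements are uniform. Passing to independent values thus costs only a factor $e^{o(N)}$.

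### 4. A Fourier test

Let $\chi_C(\alpha)=\sum_kp_C(k)e^{\mathrm ik\alpha}$. For $a\in C$ put $u_a=1-|\chi_C(\alpha)|$, and let $U(\alpha)=\sum_au_a$. We have $U(0)=0$. Parseval's identity and Eq. (A1) give

$$\int_0^{2\pi}U\,\frac{d\alpha}{2\pi}\ge\frac12\sum_C|C|\Big(1-\sum_kp_C(k)^2\Big)\ge\frac{\xi N}4 .$$

By continuity, we can fix $\alpha$ with $U=\xi N/4$.

Let $S_i$ be the signed sum of the free values at mode $i$. In an admissible array, $S_i=0$ at unmatched modes. At the modes matched to a class $C$, the $S_i$ have empirical distribution $p_C$, up to a common sign.

We can therefore choose complex numbers $\zeta_i$ of modulus one, depending only on the profile and the matching, such that every admissible array satisfies

$$W\equiv\sum_i\big(1-\operatorname{Re}\zeta_ie^{\mathrm i\alpha S_i}\big)=\sum_{a\ \rm matched}u_a\le U. \tag{A4}$$

With independent values, on the other hand,

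$$\mathbb EW\ge\sum_i\Big[1-\prod_{(a,s)\text{ free at }i}(1-u_a)\Big].$$

Form a random set $B$ by including each row $a$ independently with probability $u_a$. The right side is at least the expected number of modes that have a free socket in $B$.

The size of $B$ is concentrated at $\xi N/4$, so the expansion property applies. Each row has at most one matched socket, and hence at least $\frac52|B|-|B|$ modes have a free socket in $B$. Therefore

$$\mathbb EW\ge\tfrac32U-o(N).$$

The $N$ terms of $W$ are independent and lie in $[0,2]$. Equation (A4) requires a deviation of at least $\xi N/8-o(N)$ from the mean. Hoeffding's inequality gives, uniformly over the profiles,

$$\pi\le\exp[-\xi^2N/128+o(N)]. \tag{A5}$$

Finally, $2\delta\ln R=\xi^2/300$. For small $\delta$, the product of Eqs. (A3) and (A5) is exponentially small, and it remains so after summing over the $e^{o(N)}$ profiles. W.h.p. no vector of $\Lambda$ with $\|n\|_1\le RN$ satisfies Eq. (A1). This proves the Lemma.
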